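# A short proof of Saveliev's coincidence theorem by reduction to rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saveliev's theorem expresses the coincidence index of two maps from an arbitrary space to a compact oriented manifold as a homology-valued trace. We prove it in all degrees, over any field, and for topological manifolds with boundary. By naturality it suffices to treat two coordinate projections and a product homology class. The endomorphism in the trace then has rank at most one, and each side of the formula is a single cap product. We also correct a sign in the original statement.

## 1. The theorem

Homology and cohomology are singular, with coefficients in a field $R$. As in [S], products follow Dold's sign conventions [D].

Let $M$ be a compact connected oriented topological $n$-manifold, with possibly empty boundary $\partial M$, interior $N$, and fundamental class $O\in H_n(M,\partial M)$. Let $(X,A)$ be any pair of spaces, and let
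$$f:(X,A)\to(M,\partial M),\qquad g:X\to M$$
be maps with $f(x)\ne g(x)$ for all $x\in A$.

**The index.** Let $M'$ be $M$ with an open external collar attached. Put $M^\times=(M\times M',\,(M\times M')\setminus\Delta)$, where $\Delta$ is the diagonal. Let $\tau\in H^n(M^\times)$ be the Thom class, normalized as in [S, proof of Lemma 3.1] by
$$\langle\tau,\,O\times[y]\rangle=1\qquad(y\in N).\tag{1}$$
With $\pi$ the first projection, define
$$I_{fg}=(f,g)_*:H_*(X,A)\to H_*(M^\times),\qquad \varphi(w)=\pi_*(\tau\frown w).$$

**The trace.** For $z\in H_{n+m}(X,A)$, the transfer $f_!^z:H_*(M)\to H_{*+m}(X)$ is defined through Poincaré–Lefschetz duality by
$$f_!^z(\xi\frown O)=f^*\xi\frown z,\qquad \xi\in H^*(M,\partial M).$$
Let $(a_j)$ be a homogeneous basis of $H_*(M)$, with dual basis $(a^j)$ of $H^*(M)$. The Lefschetz homomorphism is
$$\Lambda_{fg}(z)=\sum_j(-1)^{|a_j|}\,a^j\frown g_*f_!^z(a_j)\ \in H_m(M).\tag{2}$$

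**Theorem** (Saveliev [S, Theorem 6.1]). *We have $\varphi I_{fg}=\Lambda_{fg}$. In particular, if $\Lambda_{fg}\neq0$, then $f(x)=g(x)$ for some $x\in X$.*

**A sign correction.** In [S], the terms of (2) with $|a_j|=k$ carry the sign $(-1)^{k(k+m)}$ instead of $(-1)^k$. The two agree if $m$ is even or $\operatorname{char}R=2$. For odd $m$, both assertions can fail with the printed sign, as Section 5 shows. Formula (2) is Saveliev's formula with a missing Koszul sign $(-1)^{km}$ restored. No hypothesis has been added.

## 2. Earlier proofs and what is new

The theorem extends the coincidence theorems of Lefschetz and of Nakaoka [N]. For manifolds, it also extends the parametrized fixed point theorem of Knill [K]; see [GNO].

The only proof of the general statement that I know is Saveliev's, which follows a method of Dold. It writes both sides in terms of the diagonal image of $O$. For the trace this takes four lemmas and an Evaluation Formula, using diagrams of triple tensor products [S, 3.1–3.5]. For the index it takes a Representation Formula [S, 4.5]. Two of these results, 3.1 and 4.5, rely on proofs in the earlier paper [S1]. Later work, up to 2026, quotes the theorem [S2, §2], [T, §5], [SS, Theorem 2.12].

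Other proofs cover special cases or variants. For $m=0$ there is the textbook argument [B, VI.14], [V, Chapter 7], adapted to the relative setting in [S2, Theorem 1]. It determines the image of $\tau$ in the cohomology of the product (compare [MS, Theorem 11.11]), pulls it back to $X$, and rearranges the result into a trace. Ponto [P] treats closed smooth manifolds using duality and traces in symmetric monoidal categories.

**What is new is the proof.** Since $X$ and $z$ are arbitrary, we can first change them so that $g_*f_!^z$ itself has rank at most one. This has three effects.

- Saveliev's four lemmas and two formulas are not needed.
- Neither the textbook determination of the diagonal class nor its rearrangement into a trace is needed. We use the value of just one Künneth component of $\tau$, namely the normalization (1).
- One calculation covers all $m$, with or without boundary. It does not use that $\varphi$ is an isomorphism.

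The individual ingredients are classical. The naturality in Step 1 is observed in [S, Theorem 5.5], but is not used there to prove the main theorem. Describing a trace by its values on rank-one maps is standard [D, VII.6]. The lemma in Section 4 is a homological form of [MS, Lemma 11.8]. Everything we use from these sources is proved below.

## 3. Standard facts

Besides homotopy invariance and excision, we use the following.

**Products** [D, VII.8 and VII.12]. Absolute and relative cap products satisfy
$$s_*(s^*\xi\frown u)=\xi\frown s_*u,\qquad 
\xi\frown(\eta\frown u)=(-1)^{|\xi||\eta|}\,\eta\frown(\xi\frown u),$$
$$(\xi\times\eta)\frown(u\times v)=(-1)^{|\eta||u|}(\xi\frown u)\times(\eta\frown v).$$
If $q$ is the projection of a product onto its second factor and $\xi\frown u$ is an absolute class, then
$$q_*\big((\xi\frown u)\times v\big)=\langle\xi,u\rangle\,v.\tag{3}$$
Here classes of different degrees pair to zero.

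**Manifolds** [H, Proposition 3.42, Corollaries A.8 and A.9]. The boundary of $M$ has a collar. The space $M$ embeds as a retract of an open subset of some $\mathbb R^d$, and $H_*(M)$ is finite-dimensional.

**Duality** [H, Theorem 3.43]. Cap product with $O$ gives isomorphisms $H^k(M,\partial M)\cong H_{n-k}(M)$ and $H^k(M)\cong H_{n-k}(M,\partial M)$.

**Künneth** [Sp, §§5.3, 5.6]. The homology and cohomology of $(M,\partial M)\times N$ are spanned by cross products.

## 4. Proof

Let $P=(M\times N,\ \partial M\times N)$, and let
$$p:P\to(M,\partial M),\qquad q:M\times N\to M$$
be the two coordinate maps. They have no coincidence on $\partial M\times N$, so they satisfy the hypotheses of the theorem. Let $t\in H^n(P)$ be the restriction of $\tau$. By naturality, $\varphi I_{pq}(w)=p_*(t\frown w)$.

**Lemma.** *For every $w\in H_*(P)$, we have $p_*(t\frown w)=q_*(t\frown w)$.*

*Proof.* Let $\rho:V\to M$ be a retraction, with $V\subset\mathbb R^d$ open. Let $U$ be the set of $(x,y)\in M\times N$ for which the segment $[x,y]$ lies in $V$. This is an open neighbourhood of the diagonal in $M\times N$, and $\rho((1-\lambda)x+\lambda y)$ is a homotopy from $p|_U$ to $q|_U$.

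By excision, the image of $w$ in $H_*(M\times N,(M\times N)\setminus\Delta)$ comes from a class $w'\in H_*(U,U\setminus\Delta)$. Hence $t\frown w$ is the image of $\tau|_U\frown w'\in H_*(U)$, and on $H_*(U)$ the maps induced by $p$ and $q$ agree. ∎

*Proof of the theorem.*

**Step 1: reduction to a product class.** Pushing inward along a collar gives a homotopy $r_\lambda:M\to M$ with $r_0=\mathrm{id}$ and $r_\lambda(M)\subset N$ for $\lambda>0$. In particular $N\subset M$ is a homotopy equivalence, and we identify $H_*(N)$ with $H_*(M)$.

Since $f(A)\subset\partial M$, the maps $(f,r_\lambda g)$ form a homotopy of maps of pairs $(X,A)\to M^\times$. Replacing $g$ by $r_1g$ therefore changes neither $I_{fg}$ nor $\Lambda_{fg}$. So assume $g(X)\subset N$.

Now $s=(f,g)$ maps $(X,A)$ to $P$, with $f=ps$ and $g=qs$. Thus $I_{fg}=I_{pq}s_*$. Also $\Lambda_{fg}=\Lambda_{pq}s_*$, because
$$g_*(f^*\xi\frown z)=q_*s_*(s^*p^*\xi\frown z)=q_*(p^*\xi\frown s_*z).$$
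It is therefore enough to prove $\varphi I_{pq}=\Lambda_{pq}$. Both sides are linear, so by Künneth and duality it suffices to compare them on the classes
$$z=(\alpha\frown O)\times v=p^*\alpha\frown(O\times v),\qquad \alpha\in H^k(M),\quad v\in H_{k+m}(M).$$

**Step 2: the trace.** Let $a=\xi\frown O\in H_l(M)$, so that $|\xi|=n-l$. Then
$$p_!^z(a)=\big(\xi\frown(\alpha\frown O)\big)\times v=(-1)^{k(n-l)}(\alpha\frown a)\times v.$$
By (3), and since $\langle\alpha,a\rangle=0$ unless $l=k$,
$$q_*p_!^z(a)=(-1)^{k(n-k)}\langle\alpha,a\rangle\,v.$$
This map has rank at most one. Substituting it in (2) and using $\sum_j\langle\alpha,a_j\rangle a^j=\alpha$ gives
$$\Lambda_{pq}(z)=(-1)^{k+k(n-k)}\,\alpha\frown v=(-1)^{kn}\,\alpha\frown v.$$

**Step 3: the index.** Put $c=t\frown(O\times v)$. Since $N$ is connected, Künneth writes $t$ as $\omega\times1$ plus a sum of terms $\xi\times\eta$ with $|\xi|<n$. These further terms contribute nothing to $q_*c$, by (3). Moreover $\langle\omega,O\rangle=1$, by (1). Hence $q_*c=v$, and the lemma gives $p_*c=v$. Therefore
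$$\varphi I_{pq}(z)=p_*\big(t\frown(p^*\alpha\frown(O\times v))\big)=(-1)^{kn}p_*(p^*\alpha\frown c)=(-1)^{kn}\,\alpha\frown v.$$

This agrees with Step 2, so $\varphi I_{fg}=\Lambda_{fg}$.

Finally, if the original maps $f$ and $g$ have no coincidence, then $(f,g)$ sends all of $X$ into the complement of $\Delta$. Hence $I_{fg}=0$, and so $\Lambda_{fg}=0$. ∎

## 5. Why the printed sign must be changed

This example is independent of the proof above. Take $R=\mathbb Q$ and $S^1=\mathbb R/\mathbb Z$, with fundamental class $e$. Let $M=S^1\times S^1$ with $O=e\times e$, and let $X=M\times S^1$ and $A=\emptyset$. Define
$$f(x,y,u)=(x,y),\qquad g(x,y,u)=\big(x+u,\ y+\tfrac12\big).$$
These maps have no coincidence.

Take $z=O\times e$, so that $m=1$ and $f_!^z(a)=a\times e$. Use the basis $[\mathrm{pt}]$, $e_1=e\times[\mathrm{pt}]$, $e_2=[\mathrm{pt}]\times e$, $O$ of $H_*(M)$. The endomorphism $h=g_*f_!^z$ is given by
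$$h([\mathrm{pt}])=e_1,\qquad h(e_1)=0,\qquad h(e_2)=-O,\qquad h(O)=0.$$
For the middle two values, note that $(x,u)\mapsto(x+u,\frac12)$ has degree $0$ and $(y,u)\mapsto(u,y+\frac12)$ has degree $-1$.

Let $e^2$ be the dual basis element corresponding to $e_2$. The product rule of Section 3 gives $e^2\frown O=-e_1$. Before signs are attached, the only nonzero terms of the trace are thus
$$1\frown h([\mathrm{pt}])=e_1\quad(k=0),\qquad e^2\frown h(e_2)=e_1\quad(k=1).$$
The printed sign $(-1)^{k(k+1)}=1$ gives $2e_1\neq0$, although there is no coincidence. Formula (2) gives $e_1-e_1=0$, as it must.
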